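\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Classification of the Soliton Solutions of Nonlocal Coupled HI-mKdV Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the solitons of the nonlocal coupled Hirota-Iwao modified KdV (HI-mKdV) systems. The number of components, the coupling matrix, the number of solitons and the multiplicities of the wave numbers are arbitrary. A soliton satisfies the space-time reversal reduction if and only if its parameters obey one explicit matrix equation, and we solve this equation in terms of free matrices. We give a corresponding classification of the decaying solitons of the complex reductions. Every reflectionless initial value is covered. We also determine the couplings for which real solitons with distinct positive wave numbers exist, and for each of them we construct nonsingular solitons of every even order.

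\medskip\noindent
\textbf{Keywords:} Nonlocal reductions, Coupled mKdV systems, Pfaffians, Multi-soliton solutions, Reflectionless potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

The reductions of Ablowitz and Musslimani \cite{AM} produce integrable equations that are nonlocal in time (T), in space (S), or in both (ST). For the scalar equations reduced from the AKNS system, multi-soliton solutions are known from inverse scattering \cite{JZ,Yang} and from double Wronskians \cite{CDLZ}. Multi-component AKNS reductions are studied in \cite{GP26}, and one- and two-soliton solutions of nonlocal Manakov and Kulish-Sklyanin models are given in \cite{GMS}.

Our subject is the coupled HI-mKdV system
\begin{equation}\label{HI}
\mu v_t+3\la v,v\ra v_x+v_{xxx}=0,\qquad v(t,x)\in\mathbb C^N,\qquad \la y,y'\ra=y^TGy',
\end{equation}
where $\mu\ne0$ and $G=(c_{jk})$ is symmetric. We do not assume that $G$ is invertible or that $c_{jj}=0$. Solitons of the local system have been constructed by pfaffians \cite{IH}, inverse scattering \cite{TW}, Darboux transformations \cite{Ts,AP} and a vector bilinear method \cite{DJ}.

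The work closest to ours is that of Pekcan \cite{Pek}, who introduced the nonlocal reductions of (\ref{HI}). She imposed them, for $N\le4$, on solutions with one soliton in each component, using the two approaches of \cite{GP}. In Type 1 the numerators and the denominators are matched separately. In Type 2 the cross-multiplied identity is solved case by case. For the $N=4$ ST reduction without conjugation, all solutions found there require two of the four coupling constants to vanish. We know of no solution of the Type 2 problem for general $N$ or for a general number of solitons.

We solve this problem. For a pfaffian solution with wave numbers $k_1,\dots,k_n$ and amplitude vectors $c_1,\dots,c_n$, the reduction $v(-t,-x)=Rv(t,x)$ holds if and only if
\begin{equation}\label{simplecrit}
Rc_j=\sum_{i\ne j}\frac{\la c_i,c_j\ra}{(k_i^2-k_j^2)D_i}\,c_i\quad(1\le j\le n),\qquad D_i=\prod_{l\ne i}\frac{k_i+k_l}{k_i-k_l}.
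\end{equation}
This is a special case of Theorem \ref{crit}, which allows any multiplicities. Although (\ref{simplecrit}) is a coupled cubic system, it can be solved completely if the wave numbers are treated as eigenvalues. The order $n=2m$ must be even, and the general solution has $mN$ parameters (Theorem \ref{param}).

Section 5 treats the complex reductions, Section 6 real and nonsingular solutions, and Section 7 the case $N=4$. In the Appendix we prove that our class of solitons contains all reflectionless potentials, so the classification does not depend on an ansatz.

The calculus of Section 3.1 follows the Cauchy matrix method \cite{NAH}; see \cite{DM} for related skew-symmetric formulas. The use of minimal matrix data follows \cite{ADM}.

\section{Local and Nonlocal Reductions}

The nonlocal reductions and the local complex reduction in Sections 2 and 3 of \cite{Pek} lead to systems for $w\in\mathbb C^M$ of the form
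\begin{equation}\label{red}
\mu w_t+3\big(w^TG_0w+2w^TG_1\hat w+\hat w^T\hat G_0\hat w\big)w_x+w_{xxx}=0,\qquad G_0^T=G_0 .
\end{equation}
Either $\hat w=w(-t,-x)$, $\hat G_0=G_0$ and $G_1$ is symmetric, or $\hat w=\bar w(\varepsilon_1t,\varepsilon_2x)$, $\hat G_0=\bar G_0$, $G_1$ is Hermitian and $\bar\mu\varepsilon_1\varepsilon_2=\mu$. Here $\varepsilon_i=\pm1$.

The vector $v=(w,\hat w)$ solves (\ref{HI}) with
$G=\left(\begin{smallmatrix}G_0&G_1\\G_1^T&\hat G_0\end{smallmatrix}\right)$.
The reflection of its arguments acts as $(y,y')\mapsto(y',y)$ in the first case and as $(y,y')\mapsto(\bar y',\bar y)$ in the second. Conversely, a solution of (\ref{HI}) with this symmetry gives a solution of (\ref{red}). In the second case we pass to a basis of fixed vectors of the antilinear map, in which $G$ is real. It therefore suffices to study the following two conditions on solutions of (\ref{HI}).

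\medskip\noindent\textbf{(a)} For a matrix $R$ with $R^2=I$ and $R^TGR=G$,
\begin{equation}\label{ra}
v(-t,-x)=Rv(t,x).
\end{equation}
We put $V_\pm=\ker(R\mp I)$. Then $\la V_+,V_-\ra=0$.

\medskip\noindent\textbf{(b)} For real $G$ and $\bar\mu\varepsilon_1\varepsilon_2=\mu$,
\begin{equation}\label{rb}
v(\varepsilon_1t,\varepsilon_2x)=\bar v(t,x).
\end{equation}
This includes the local complex reduction and the complex T, S and ST reductions.

\section{Soliton Solutions of Coupled HI-mKdV Systems}

\subsection{Solitons of Arbitrary Order}

A \emph{datum of order $n\ge1$} is a quadruple $(K,b,C,B)$ with the following properties. The $n\times n$ matrix $K$ has spectrum $\sigma(K)$ disjoint from $-\sigma(K)$. The vector $b$ is cyclic, that is, $b,Kb,\dots,K^{n-1}b$ is a basis. The matrix $C$ is $N\times n$, the matrix $B$ is skew-symmetric, and
\begin{equation}\label{con}
Z^TB-BZ=C^TGC,\qquad Z=K^2 .
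\end{equation}
Let $E=\exp(Kx-K^3t/\mu)$ and $\phi=Eb$. Let $A$ be the unique solution of
\begin{equation}\label{syl}
KA+AK^T=K\phi\phi^T-\phi\phi^TK^T .
\end{equation}
It is skew-symmetric, and $A=EA(0,0)E^T$. The \emph{soliton} of the datum is
\begin{equation}\label{sol}
v=C(I-AB)^{-1}\phi .
\end{equation}
The \emph{similar} datum $(T^{-1}KT,T^{-1}b,CT,T^TBT)$ gives the same $v$.

A datum is \emph{minimal} if $\ker B\cap\ker C$ contains no nonzero $K$-invariant subspace. Passing to the quotient by such a subspace does not change $v$, so every nonzero soliton has a minimal datum. We call the soliton \emph{decaying} if $\sigma(K)$ lies in the open right half-plane. Then $v\to0$ exponentially as $x\to-\infty$.

\begin{prop}\label{exist}
For each $t$, $\det(I-AB)$ does not vanish identically in $x$, and (\ref{sol}) solves (\ref{HI}).
\end{prop}

\begin{proof}
Put $\phi_j=K^j\phi$. A prime denotes $\partial_x$ and a dot denotes $-\mu\partial_t$. From (\ref{syl}),
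\begin{align*}
A'&=\phi_1\phi_0^T-\phi_0\phi_1^T,\\
ZA-AZ^T&=KA'-A'K^T=\phi_2\phi_0^T-2\phi_1\phi_1^T+\phi_0\phi_2^T,\\
\dot A&=ZA'-KA'K^T+A'Z^T=\phi_3\phi_0^T-2\phi_2\phi_1^T+2\phi_1\phi_2^T-\phi_0\phi_3^T .
\end{align*}

Let $Y=A+\phi\phi^T$, so that $Y'=2\phi_1\phi^T$. For skew-symmetric $A$ and $B$, the matrix $B(I-AB)^{-1}$ is skew-symmetric when it exists. Hence $\det(I-YB)=\det(I-AB)$, and by continuity this holds for all such $A,B$.

Suppose that the determinant vanishes identically. On an interval of constant rank take analytic right and left null vectors $y,\eta$ of $I-YB$. Differentiation gives $(\eta^T\phi_1)(\phi^TBy)=0$. So either $\phi^TBy\equiv0$ for all $y$, or $\eta^T\phi_1\equiv0$ for all $\eta$. In the first case $y'$ is also a null vector, so the kernel is constant. For constant $y$, cyclicity gives $By=0$, and then $y=YBy=0$. In the second case the left kernel is constant and $\eta=0$. Both conclusions are absurd.

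Now put
\[
W=(I-AB)^{-1},\quad S=BW,\quad u_j=W\phi_j,\quad s_{ij}=\phi_i^TS\phi_j,\quad u=u_0,\quad s=s_{01}.
\]
Then $S^T=-S$, $W=I+AS$ and $W'=WA'S$. Therefore
\begin{equation}\label{rec}
u_j'=u_{j+1}+s_{j1}u_0-s_{j0}u_1,\qquad s_{ij}'=s_{i+1,j}+s_{i,j+1}+s_{j1}s_{i0}-s_{j0}s_{i1}.
\end{equation}
In particular $u'=u_1+su$, $s'=s_{02}+s^2$ and $s_{02}'=s_{12}+s_{03}+ss_{02}$. We obtain
\begin{align*}
u'''&=u_3+2su_2+(s_{02}+3s'+3s^2)u_1+(s''+3ss'+s^3-s_{12})u,\\
\dot u&=u_3+2su_2-2s_{02}u_1+s_{03}u ,
\end{align*}
so $u'''-\dot u=6s'u'$. By (\ref{con}), $W^TC^TGCW=Z^TS-SZ+S(AZ^T-ZA)S$. Hence
\begin{equation}\label{key}
v^TGCW=\phi_2^TS-\phi_0^TSZ-(s_{02}\phi_0^T-2s\phi_1^T)S .
\end{equation}
Applying this to $\phi$ gives $\la v,v\ra=-2s'$. Since $v=Cu$, equation (\ref{HI}) follows.
\end{proof}

\begin{rem}\rm
Call a soliton \emph{simple} if $K=\diag(k_j)$ with distinct nonzero $k_j^2$, $b=(1,\dots,1)^T$, and the columns $c_j$ of $C$ are nonzero. Such a datum is minimal. Put $\theta_j=k_jx-k_j^3t/\mu$ and $\alpha_{ij}=(k_i-k_j)/(k_i+k_j)$. Then
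\[
A_{ij}=\alpha_{ij}e^{\theta_i+\theta_j},\qquad \la c_j,c_j\ra=0,\qquad B_{ij}=\frac{\la c_i,c_j\ra}{k_i^2-k_j^2}\quad(i\ne j).
\]
For $U\subset\{1,\dots,n\}$ let $B_U$ be the principal submatrix. For $U=\{i_1<i_2<\cdots\}$ of odd size put
\[
\gamma_U=\sum_l(-1)^{l-1}\Pf(B_{U\setminus i_l})\,c_{i_l}.
\]
The expansion of the pfaffian of $\left(\begin{smallmatrix}A&I\\-I&-B\end{smallmatrix}\right)$ and of its bordering by $\phi$ and a row of $C$, together with Schur's identity \cite{St}, gives $\det(I-AB)=f^2$ and $v=g/f$, where
\begin{equation}\label{fg}
f=\sum_{|U|\ \rm even}\alpha_U\Pf(B_U)e^{\theta_U},\qquad g=\sum_{|U|\ \rm odd}\alpha_U\gamma_Ue^{\theta_U}.
\end{equation}
Here $\alpha_U=\prod_{i<j\in U}\alpha_{ij}$ and $\theta_U=\sum_{j\in U}\theta_j$. The solutions of \cite{IH} used in \cite{Pek} are those for which each $c_j$ is a multiple of a coordinate vector.
\end{rem}

\begin{lem}\label{elem}
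In a datum, $B$ is determined by $K$ and $C$. If the datum is minimal and $\ker B\subset\ker C$, then $B$ is invertible and $n$ is even.
\end{lem}

\begin{proof}
Since $\sigma(K)\cap-\sigma(K)=\emptyset$, the matrix $K$ is a polynomial in $Z$, and $b$ is cyclic for $Z$. The difference $X$ of two solutions of (\ref{con}) satisfies $(Z^ib)^TXZ^jb=b^TXZ^{i+j}b$. So $X$ is both symmetric and skew-symmetric, and $X=0$. If $\ker B\subset\ker C$, then (\ref{con}) shows that $\ker B$ is invariant under $Z$, hence under $K$. By minimality it is zero.
\end{proof}

\subsection{Uniqueness of the Soliton Parameters}

In this subsection $t=0$. We write the spectral problem of (\ref{HI}) as
\begin{equation}\label{lax}
p''+\la v,\Xi\ra=\lambda^2p,\qquad \Xi'=2vp',
\end{equation}
with $p$ scalar and $\Xi\in\mathbb C^N$. The variables $p'\pm\lambda p$ and $\Xi$ turn it into the usual first order system (see \cite{Ts}). For solutions at $\lambda$ and $\nu$, differentiation shows that
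\begin{equation}\label{Q}
\begin{split}
Q(\lambda,\nu)&:=p_\lambda'p_\nu'-\tfrac12(\lambda^2+\nu^2)p_\lambda p_\nu+\tfrac12\la\Xi_\lambda,\Xi_\nu\ra\\
\text{satisfies}\quad Q'&=\tfrac12(\nu^2-\lambda^2)(p_\lambda'p_\nu-p_\lambda p_\nu').
\end{split}
\end{equation}
Given a datum, define
\[
h(\lambda)=\det(\lambda+K),\qquad \zeta=(K-\lambda)(K+\lambda)^{-1}\phi\,e^{\lambda x}.
\]
Then $\zeta'=(K+\lambda)\zeta=(\phi_1-\lambda\phi_0)e^{\lambda x}$. By cyclicity, the polar parts in $\lambda$ of the $n$ components of $\zeta$ are linearly independent.

For $\eta\in\mathbb C^n$ and a function $q(\lambda)$ analytic near $\sigma(K)$, let $\Lambda_\eta(q)=\eta^Tq(K)b$. These are all the linear functionals that vanish on the multiples of $\det(\lambda-K)$. We have
\begin{equation}\label{Lam}
\Lambda_\eta(e^{\lambda x})=\eta^T\phi,\qquad \Lambda_\eta(\zeta)=A\eta .
\end{equation}
Indeed, applying $\Lambda_\eta$ to $(K+\lambda)\zeta=(\phi_1-\lambda\phi_0)e^{\lambda x}$ shows that the matrix of the map $\eta\mapsto\Lambda_\eta(\zeta)$ solves (\ref{syl}).

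\begin{lem}\label{wave}
Let $p=e^{\lambda x}+\phi^TS\zeta$ and $\Xi=vp-CW\zeta$.
\begin{enumerate}
\item[(i)] The pair $(p,\Xi)$ solves (\ref{lax}).
\item[(ii)] The components of $u$ are linearly independent functions of $x$, and $\Lambda_\eta(p)=\eta^Tu$.
\item[(iii)] Put $\Psi=h\cdot(p,\Xi)$, so that $e^{-\lambda x}\Psi$ is a polynomial in $\lambda$. If the datum is minimal, there is no $\lambda_0$ at which $\Psi$ vanishes identically in $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $p_j=\lambda^je^{\lambda x}+\phi_j^TS\zeta$. Then $(W\zeta)'=u_1p_0-u_0p_1$, and therefore
\begin{equation}\label{prec}
p_j'=p_{j+1}+s_{j1}p_0-s_{j0}p_1 .
\end{equation}
Thus $p'=p_1+sp$ and $p''=p_2+2sp_1+(s'+s^2)p$. Also $(W\zeta)'=u'p-up'$, which gives $\Xi'=2vp'$. Now apply (\ref{key}) to $\zeta$ and use $(Z-\lambda^2)\zeta=(K-\lambda)^2\phi e^{\lambda x}$. This gives
\[
\la v,CW\zeta\ra=p_2+2sp_1-(s_{02}+\lambda^2)p=p''-\lambda^2p+\la v,v\ra p ,
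\]
which is the first equation of (\ref{lax}).

(ii) If $\eta^Tu\equiv0$, then (\ref{rec}) gives $\eta^Tu_j=0$ for all $j$, so $\eta=0$. By (\ref{Lam}), $\Lambda_\eta(p)=\phi^T(I+SA)\eta=\eta^Tu$.

(iii) Suppose that $\Psi$ vanishes at $\lambda_0$. By (\ref{prec}), all $hp_j$ vanish there, and so does $hCW\zeta$.

If $h(\lambda_0)\ne0$, the Cayley-Hamilton theorem applied to the relations $p_j=0$ gives $\det(\lambda_0-K)=0$. Evaluation at $\lambda_0$ is then a nonzero functional $\Lambda_\eta$, which contradicts (ii).

If $h(\lambda_0)=0$, then $y=(h\zeta)(\lambda_0)=(K-\lambda_0)\,{\rm adj}(K+\lambda_0)\,\phi e^{\lambda_0x}$ satisfies $Ky=-\lambda_0y$. It is nonzero, because $K-\lambda_0$ is invertible and the adjugate is a polynomial in $K$ of degree $n-1$. We have $\phi_j^TSy=0$ for all $j$ and $CWy=0$. Since $S=W^TB$, it follows that $By=0$, $Wy=y$ and $Cy=0$. This contradicts minimality.
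\end{proof}

\begin{prop}\label{uniq}
Suppose that two minimal data, the second marked by tildes, give the same function $v(0,x)$. Then they have the same order, and the following hold.
\begin{enumerate}
\item[(i)] If $\tilde h=h$, the data are similar. If $(\tilde K,\tilde b)=(K,b)$, they are equal.
\item[(ii)] If $\tilde K=-K$, then $B$ is invertible.
\item[(iii)] If each of the two spectra lies in the open right or in the open left half-plane, then $h(\lambda)h(-\lambda)=\tilde h(\lambda)\tilde h(-\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a formal solution $e^{\lambda x}\sum_{j\le d}(p^{[j]},\Xi^{[j]})\lambda^j$ of (\ref{lax}). The terms of order $\lambda^{d+1}$ give
\begin{equation}\label{lead}
p^{[d]}={\rm const},\qquad \Xi^{[d]}=2vp^{[d]} .
\end{equation}
Subtracting leading terms one after another, we see that two such solutions differ by a factor independent of $x$. So $\tilde\Psi$ equals $\Psi$ times a rational function of $\lambda$. By Lemma \ref{wave}(iii) this function has neither zeros nor poles. The first components of $e^{-\lambda x}\Psi$ and $e^{-\lambda x}\tilde\Psi$ are monic of degrees $n$ and $\tilde n$, because $s_{00}=0$. Hence $\tilde\Psi=\Psi$ and $\tilde n=n$.

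(i) Cyclic pairs with the same characteristic polynomial are similar, so we may assume $(\tilde K,\tilde b)=(K,b)$. From $\tilde p=p$ we get $\tilde S\phi=S\phi$. Thus $\tilde u=\phi+AS\phi=u$. Now $\tilde Bu=S\phi=Bu$ and $\tilde Cu=v=Cu$, and Lemma \ref{wave}(ii) gives $\tilde B=B$, $\tilde C=C$.

(ii) Let $\Lambda$ run through the functionals that vanish on the multiples of $h=\det(\lambda-\tilde K)$. The vector $y=\Lambda(h\zeta)$ does not depend on $x$, since $\zeta'$ is entire in $\lambda$. So the functions $\Lambda(hp)=-y^TBu$ span a space of dimension at most ${\rm rank}\,B$.

On the other hand $hp=\tilde h\tilde p$. Since $\tilde h$ is coprime to $h$, the map $q\mapsto\Lambda(\tilde hq)$ runs through all functionals $\tilde\Lambda_\eta$. By Lemma \ref{wave}(ii) the same space has dimension $n$.

(iii) By (\ref{Q}), $Q(\lambda,-\lambda)$ is independent of $x$. Letting $x$ tend to the end at which $\phi$ decays, we find that it equals $-2\lambda^2$ for both data. The claim follows from $\tilde\Psi=\Psi$.
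\end{proof}

\subsection{Reflection of a Soliton}

Put $r(\lambda)=\det(\lambda+K)/\det(\lambda-K)$. Define a matrix $D$, depending only on $K$ and $b$, by
\begin{equation}\label{Ddef}
(q_1(K)b)^TD\,q_2(K)b=\sum_{k\in\sigma(K)}\Res_{\lambda=k}\ q_1(\lambda)q_2(\lambda)\frac{r(\lambda)}{2\lambda}
\end{equation}
for all polynomials $q_1,q_2$. It is invertible, because the numerator and the denominator of $r$ are coprime. Since $K$ is invertible, $D$ is the unique symmetric matrix with $DK=K^TD$ and
\begin{equation}\label{Dnorm}
1+2b^TDK(\lambda-K)^{-1}b=r(\lambda).
\end{equation}
For a simple soliton $D=\diag(D_i)$, with $D_i$ as in (\ref{simplecrit}).

\begin{lem}\label{refl}
The function $v(-t,-x)$ is the soliton of $(-K,b,C,B)$. If $B$ is invertible and $J=D^{-1}B$, it is also the soliton of the minimal datum $(K,b,CJ^{-1},DJ^{-1})$.
\end{lem}

\begin{proof}
The first claim is clear from (\ref{syl}). For the second, $n$ is even, so $r(0)=1$. We first show that $P=-A(0,0)D$ satisfies
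\begin{equation}\label{P}
Pb=b,\qquad P^2=I .
\end{equation}
By similarity and continuity we may take $K$ diagonal and $b=(1,\dots,1)^T$. The sum of all residues of
\[
\frac{k_i-\lambda}{k_i+\lambda}\,\frac{r(\lambda)}{2\lambda}
\]
is zero, and the residues at $0$ and $\infty$ are both $\frac12$. Hence $\sum_j\alpha_{ij}D_j=-1$. Next multiply this function by $(\lambda-k_l)/(\lambda+k_l)$. The residues at $0$ and $\infty$ now cancel. An extra pole occurs only for $i=l$, at $-k_i$, with residue $-1/D_i$. Hence $\sum_j\alpha_{ij}D_j\alpha_{jl}=\delta_{il}/D_i$. This proves (\ref{P}).

Since $E^TD=DE$, we have $AB=-EPEJ$, and so
\[
v=C(E^{-1}+PEJ)^{-1}b .
\]
The reflection replaces $E$ by $E^{-1}$, and $E+PE^{-1}J=P(E^{-1}+PEJ^{-1})J$. Therefore
\[
v(-t,-x)=CJ^{-1}(E^{-1}+PEJ^{-1})^{-1}b .
\]
The matrix $DJ^{-1}=DB^{-1}D$ is skew-symmetric and invertible. Multiplying (\ref{con}) by $J^{-T}=-DB^{-1}$ on the left and by $J^{-1}$ on the right gives (\ref{con}) for the new quadruple.
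\end{proof}

\section{ST-Symmetric Nonlocal HI-mKdV Systems}

\begin{thm}\label{crit}
A soliton with minimal datum $(K,b,C,B)$ satisfies (\ref{ra}) if and only if
\begin{equation}\label{main}
CD^{-1}B=RC .
\end{equation}
In this case $n$ is even and $(D^{-1}B)^2=I$. Moreover, if (\ref{ra}) holds at $t=0$, it holds for all $t$.
\end{thm}

\begin{proof}
Suppose that (\ref{ra}) holds at $t=0$. Then the minimal data $(K,b,RC,B)$ and $(-K,b,C,B)$ give the same function of $x$. By Proposition \ref{uniq}(ii), $B$ is invertible. Lemma \ref{refl} and Proposition \ref{uniq}(i) give $CJ^{-1}=RC$ and $DJ^{-1}=B$. Hence $J^2=I$ and (\ref{main}) holds.

Conversely, (\ref{main}) implies $\ker B\subset\ker C$, so $B$ is invertible by Lemma \ref{elem}. From $CJ=RC$ and $R^2=I$ we get $CJ^{-1}=RC$. The data $(K,b,CJ^{-1},DJ^{-1})$ and $(K,b,RC,B)$ then coincide, again by Lemma \ref{elem}. Now (\ref{ra}) follows from Lemma \ref{refl}.
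\end{proof}

For simple solitons (\ref{main}) is (\ref{simplecrit}). We solve it by working in a basis in which $J$, rather than $K$, is diagonal.

\begin{thm}\label{param}
Let $F$ be an $m\times m$ matrix, and let $C_\pm$ be $N\times m$ matrices with columns in $V_\pm$. Put $C=(C_+,C_-)$, $\Gamma_\pm=C_\pm^TGC_\pm$ and
\begin{equation}\label{normal}
Z=\begin{pmatrix}F&-\frac12\Gamma_-\\ \frac12\Gamma_+&F^T\end{pmatrix},\qquad
B=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\end{equation}
Assume that $Z$ is invertible and has one Jordan block for each of its $\ell$ distinct eigenvalues. Let $K$ be any square root of $Z$ that is a polynomial in $Z$. Then the equation
\begin{equation}\label{beq}
1+2b^T\Theta K(\lambda-K)^{-1}b=r(\lambda)
\end{equation}
has exactly $2^\ell$ solutions $b$. Each of them gives a minimal datum $(K,b,C,B)$ whose soliton satisfies (\ref{ra}).

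Every nonzero soliton satisfying (\ref{ra}) arises in this way. Two such data with the same polynomial $h$ give the same soliton if and only if they are similar by a matrix $\diag(T_0,T_0^{-T})$ with $T_0\in GL_m(\mathbb C)$.
\end{thm}

\begin{proof}
Block multiplication gives $Z^TB-BZ=\diag(\Gamma_+,\Gamma_-)=C^TGC$. The matrix $\Theta Z$ is symmetric, hence so is $\Theta K$. Also $\sigma(K)\cap-\sigma(K)=\emptyset$, and $K$ has a cyclic vector $b_0$.

On the algebra $\mathcal A=\mathbb C[\lambda]/(\det(\lambda-K))$ consider the functionals
\[
\tau_0(q)=b_0^T\Theta q(K)b_0,\qquad \tau(q)=\sum_{k\in\sigma(K)}\Res_{\lambda=k}\frac{qr}{2\lambda}.
\]
Both pairings $\tau_0(q_1q_2)$ and $\tau(q_1q_2)$ are nondegenerate. So $\tau(q)=\tau_0(\omega q)$ for a unit $\omega\in\mathcal A$. The vector $b=\beta(K)b_0$ solves (\ref{beq}) if and only if $\beta^2=\omega$. Since $\mathcal A$ is a product of $\ell$ local algebras, there are exactly $2^\ell$ such $\beta$. They are units, so each $b$ is cyclic. By (\ref{Dnorm}), $D=\Theta$. Thus $J=\diag(I,-I)$ and (\ref{main}) holds.

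Conversely, let (\ref{main}) hold. Then $J^2=I$ and $J^TD=-DJ$, so the two eigenspaces of $J$ are isotropic for $D$. They have dimension $m=n/2$ and are dual to each other. In dual bases $D=\Theta$, $J=\diag(I,-I)$, and $B$ is as in (\ref{normal}). Equation (\ref{main}) says that the columns of $C_\pm$ lie in $V_\pm$. The symmetry of $\Theta Z$ and (\ref{con}) force the form of $Z$ in (\ref{normal}).

Finally, by Proposition \ref{uniq}(i) two of these data with the same $h$ and the same soliton are similar. The similarity preserves $D$ and $J$, so it has the stated form.
\end{proof}

\begin{rem}\rm
If $Z$ has simple spectrum with eigenvectors $\xi_j$, then
\begin{equation}\label{bexp}
b=\sum_j\beta_j\xi_j,\qquad \beta_j^2=D_j/(\xi_j^T\Theta\xi_j).
\end{equation}
The assumptions on $Z$ define an open set of triples $(F,C_+,C_-)$, of dimension $m^2+mN$. It is nonempty if $G\ne0$: take $F$ diagonal with distinct nonzero entries, one of $C_\pm$ zero, and the other with non-null columns. The group $GL_m$ acts freely on the data because $b$ is cyclic. Hence the solitons of order $2m$ satisfying (\ref{ra}) depend on exactly $mN$ complex parameters.

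Jordan blocks cannot be omitted. For $m=1$, $F=k^2$, $C_+=c$ and $C_-=0$ we get the travelling wave $v=\pm k\sqrt{2/\la c,c\ra}\;c\,{\rm sech}(kx-k^3t/\mu)$.
\end{rem}

\section{Local and Nonlocal Complex HI-mKdV Systems}

\begin{thm}\label{ccrit}
Write the minimal datum of a decaying soliton in the basis $b,Kb,\dots,K^{n-1}b$. The soliton satisfies (\ref{rb}) if and only if $K$ is real and
\[
\bar C=C\quad\text{for }\varepsilon_2=1,\qquad\qquad \bar CD^{-1}B=C\quad\text{for }\varepsilon_2=-1 .
\]
In the second case $n$ is even and $J=D^{-1}B$ satisfies $\bar JJ=I$.
\end{thm}

\begin{proof}
Since $\bar\mu\varepsilon_1\varepsilon_2=\mu$, the conjugate datum has the soliton $\bar v(\varepsilon_1\varepsilon_2t,x)$. So (\ref{rb}) says that $(\varepsilon_2K,b,C,B)$ and $(\bar K,b,\bar C,\bar B)$ have the same soliton.

If they do, $h(\lambda)h(-\lambda)$ is a real polynomial by Proposition \ref{uniq}(iii). The zeros of $h$ are its zeros in the left half-plane, so $h$ is real. Hence the companion matrix $K$ and the matrix $D$ are real. For $\varepsilon_2=1$, Proposition \ref{uniq}(i) gives $\bar C=C$. For $\varepsilon_2=-1$, Proposition \ref{uniq}(ii) shows that $B$ is invertible. Then Lemma \ref{refl} and Proposition \ref{uniq}(i) give $\bar C=CJ^{-1}$ and $\bar B=DJ^{-1}$.

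Conversely, under the stated conditions Lemma \ref{elem} gives $\bar B=B$ in the first case. In the second case it gives first that $B$ is invertible and then that $\bar B=DJ^{-1}$, and Lemma \ref{refl} applies.
\end{proof}

Thus for the local and T-symmetric reductions, matching the parameters with their conjugates, as in Type 1, gives every decaying soliton. For the S- and ST-symmetric reductions we have the following normal form, in which $\dagger$ denotes the conjugate transpose.

\begin{thm}\label{cparam}
Let $\varepsilon_2=-1$. Let $C$ be a real $N\times2m$ matrix and $F$ a real skew-symmetric $2m\times2m$ matrix. Put
\[
\Theta=i\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad B=-\Theta,\qquad Z=\Theta^{-1}\big(\tfrac12C^TGC+iF\big).
\]
Suppose that $Z$ has no eigenvalue in $(-\infty,0]$. Let $K$ be its principal square root, and let $b$ satisfy
\begin{equation}\label{cbeq}
1+2b^\dagger\Theta K(\lambda-K)^{-1}b=r(\lambda).
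\end{equation}
Then $(K,b,C,B)$ gives a decaying soliton satisfying (\ref{rb}), and every nonzero decaying soliton satisfying (\ref{rb}) arises in this way.

If $Z$ has simple spectrum, (\ref{cbeq}) is solvable if and only if $D_j\,\xi_j^\dagger\Theta\xi_j>0$ for every real eigenvalue $k_j$ of $K$, where $\xi_j$ is its eigenvector.
\end{thm}

\begin{proof}
Start with a datum as in Theorem \ref{ccrit}. Since $\bar JJ=I$, the map $y\mapsto\bar J\bar y$ is an antilinear involution. Let the columns of $T$ be a basis of its fixed vectors, so that $\bar T=JT$. Then $CT$ is real. The matrix $T^\dagger DT=-T^TBT$ is both Hermitian and skew-symmetric, so after a real change of basis it equals $\Theta$. In the datum transformed by $T$, the matrix $\Theta Z$ is Hermitian, and (\ref{con}) says that its real part is $\frac12C^TGC$. Equation (\ref{Dnorm}) becomes (\ref{cbeq}).

Conversely, the matrices of the theorem satisfy (\ref{con}), and $\Theta Z$ is Hermitian. So $Z$ has a real characteristic polynomial, $K$ is a real polynomial in $Z$, and $\Theta K$ is Hermitian. The vector $b$ is cyclic, because the denominator of $r$ has degree $2m$.

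Put $T^{-1}=(b,Kb,\dots,K^{2m-1}b)$ and pass to this basis. The matrix $K$ becomes real. The matrix $T^{-\dagger}\Theta T^{-1}$ has entries $b^\dagger\Theta K^{i+j}b$, so it equals $D$ by (\ref{Dnorm}). The matrices $C$ and $B=\Theta^T$ become $CT^{-1}$ and $D\bar TT^{-1}$, and these satisfy the condition of Theorem \ref{ccrit}.

For simple spectrum write $b=\sum\beta_j\xi_j$ and define $j^*$ by $k_{j^*}=\bar k_j$. Then (\ref{cbeq}) reads $\bar\beta_{j^*}\beta_j\,\xi_{j^*}^\dagger\Theta\xi_j=D_j$, where $\xi_{j^*}^\dagger\Theta\xi_j\ne0$. The two equations of a nonreal pair are conjugate and always solvable. For $j^*=j$ we get the stated sign condition.
\end{proof}

\section{Real and Nonsingular Solitons}

In this section $\mu$, $G$ and $R$ are real, and $V_\pm$ are real spaces. We call a simple soliton \emph{positive} if $k_1>\dots>k_n>0$. Then all $\alpha_U$ are positive and $D_j$ has the sign $(-1)^{j-1}$. By Proposition \ref{uniq}(i), such a soliton is real if and only if all $c_j$ are real.

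When $G$ has signature $(1,N-1)$, let $\mathcal C$ be one of the two closed halves of the cone $\la y,y\ra\ge0$. Two null vectors in $\mathcal C$ have a nonnegative product, which vanishes only if they are parallel.

\begin{lem}\label{pos}
Let $G$ have signature $(1,N-1)$. Let $c_1,\dots,c_n\in\mathcal C$ be nonzero null vectors, let $z_1>\dots>z_n$, and let $B$ be skew-symmetric with $B_{ij}=\la c_i,c_j\ra/(z_i-z_j)$. Then $\Pf(B_U)\ge0$ for $|U|$ even, and $\gamma_U\in\mathcal C$ for $|U|$ odd.
\end{lem}

\begin{proof}
We may take $U=\{1,\dots,n\}$ and use induction, the cases $n\le1$ being trivial. If $B_{i,i+1}=0$ for all $i$, then all $c_j$ are parallel and $B=0$. Otherwise move an adjacent pair with $B_{i,i+1}>0$ to the front, which is an even permutation, and label it $1,2$. Then $\vartheta_j=(z_1-z_j)/(z_2-z_j)>0$ for $j\ge3$.

Eliminating the first two rows and columns gives $\Pf B=B_{12}\Pf\hat B$ and $\gamma=B_{12}\hat\gamma$, where for $i,j\ge3$
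\[
\hat B_{ij}=B_{ij}-\frac{B_{1i}B_{2j}-B_{1j}B_{2i}}{B_{12}},\qquad \hat c_j=c_j+\frac{B_{2j}c_1-B_{1j}c_2}{B_{12}} .
\]
Write $c_j=a_jc_1+d_jc_2+y_j$ with $y_j$ orthogonal to $c_1$ and $c_2$. Then
\[
\hat c_j=\vartheta_ja_jc_1+\vartheta_j^{-1}d_jc_2+y_j .
\]
This is a Lorentz boost of $c_j$, so it is a nonzero null vector in $\mathcal C$. From
\[
\frac{\vartheta_i}{\vartheta_j}-1=\frac{(z_1-z_2)(z_i-z_j)}{(z_2-z_i)(z_1-z_j)}
\]
we get $\la\hat c_i,\hat c_j\ra=(z_i-z_j)\hat B_{ij}$. The induction hypothesis now applies.
\end{proof}

\begin{thm}\label{real}
\begin{enumerate}
\item[(i)] A real positive soliton satisfying (\ref{ra}) exists if and only if $\la y,y\ra$ takes a positive value on $V_+$ and a negative value on $V_-$. In that case, for every even order there are such solitons that are smooth on $\mathbb R^2$ and decay exponentially as $x\to\pm\infty$.
\item[(ii)] Assume this condition, and let $G$ have signature $(1,N-1)$. The real triples $(F,C_+,C_-)$ for which the matrix $Z$ in (\ref{normal}) has $2m$ distinct positive eigenvalues form a nonempty open set. For each of them, with $K$ the principal root, all $2^{2m}$ vectors (\ref{bexp}) are real. This gives all real positive solitons satisfying (\ref{ra}). Exactly two of these vectors, $\pm b$, make all coefficients of $f$ in (\ref{fg}) nonnegative, and their solitons are smooth on $\mathbb R^2$.
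\end{enumerate}
\end{thm}

\begin{proof}
\emph{Necessity in (i).} The eigenspaces of $J$ are real and have dimension $m$. Fix $z\in(k_2^2,k_1^2)$. The form $y^TD(z-Z)y=\sum_jD_j(z-k_j^2)y_j^2$ has $m+1$ negative squares, so it takes a negative value on each eigenspace. If $Jy=\pm y$, then $y^TDy=0$, and by (\ref{con}) this form equals $\mp\frac12\la Cy,Cy\ra$. Since $Cy\in V_\pm$, the condition follows.

\emph{Proof of (ii).} Take $F$ diagonal with distinct positive entries. Choose $C_\pm$ with $\pm(\Gamma_\pm)_{ii}>0$, and multiply them by a small $\delta$. Each double eigenvalue $F_{ii}$ splits into
\[
F_{ii}\pm\tfrac12\delta^2\sqrt{-(\Gamma_+)_{ii}(\Gamma_-)_{ii}}+O(\delta^4).
\]
These two numbers are not complex conjugates, so they are real. The set is therefore nonempty, and it is clearly open.

Now take any triple in this set, with real eigenvectors $\xi_j$ of $Z$. In this basis $\Theta=\diag(d_j)$. By (\ref{con}) the vectors $c_j=C\xi_j$ are null, and $B$ has the form of Lemma \ref{pos} with $z_j=k_j^2$. The $c_j$ are nonzero because $B$ is invertible. Choose the signs of the $\xi_j$ so that $c_j\in\mathcal C$. The identity $RC=CJ^{-1}=CB^{-1}\Theta$ and the cofactor formula for $B^{-1}$ give
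\[
Rc_j=(-1)^{j-1}d_j\,\frac{\gamma_{\{1,\dots,n\}\setminus j}}{\Pf B}.
\]
The isometry $R$ preserves $\mathcal C$, since it fixes a vector of positive square. By Lemma \ref{pos}, $(-1)^{j-1}d_j>0$. Hence $D_j/d_j>0$, and all $\beta_j$ in (\ref{bexp}) are real. Conversely, for a real positive soliton the dual bases in the proof of Theorem \ref{param} can be chosen real.

The amplitude vectors of the soliton are $\beta_jc_j$. If all $\beta_j$ have the same sign, all coefficients of $f$ are nonnegative by Lemma \ref{pos}, and $f\ge1$. Suppose that the signs differ. The $c_j$ are not all parallel, because $B\ne0$. So some nonparallel pair has $\beta_i\beta_j<0$, and the coefficient of $e^{\theta_i+\theta_j}$ is negative.

\emph{Sufficiency in (i).} A vector of positive square in $V_+$ and one of negative square in $V_-$ span an $R$-invariant plane of signature $(1,1)$. Apply (ii) to this plane. Decay as $x\to+\infty$ follows from (\ref{ra}).
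\end{proof}

\section{Nonlocal Reductions for N=4}

The reduction $v_3=\kappa_1v_1(-t,-x)$, $v_4=\kappa_2v_2(-t,-x)$ of \cite[Section 8.2]{Pek}, with $\kappa_1\kappa_2\ne0$, gives (\ref{red}) with
\[
G_0=\begin{pmatrix}0&c_{12}\\c_{12}&0\end{pmatrix},\qquad
G_1=\begin{pmatrix}\kappa_1c_{13}&\kappa_1c_{23}\\\kappa_1c_{23}&\kappa_2c_{24}\end{pmatrix}.
\]
By Theorem \ref{param}, for every nonzero coupling this system has a $4m$-parameter family of solitons of order $2m$. For real coefficients, Theorem \ref{real} says that real positive solitons exist exactly when each of $G_1+G_0$ and $G_1-G_0$ has a positive eigenvalue.

The restriction on the couplings in \cite{Pek} comes from the ansatz used there, in which $c_j$ is $e^{\delta_j}$ times the $j$th coordinate vector. For distinct nonzero $k_j^2$, condition (\ref{simplecrit}) then becomes
\[
c_{ij}e^{2\delta_i}=(k_i^2-k_j^2)D_iR_{ij}\qquad(i\ne j).
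\]
The only nonzero entries of $R$ are $R_{31}=1/R_{13}=\kappa_1$ and $R_{42}=1/R_{24}=\kappa_2$, so $c_{12}=c_{23}=0$ is forced. We recover Case C of \cite{Pek}, except that we find the opposite sign under the square roots for $e^{\delta_1}$ and $e^{\delta_2}$.

\medskip\noindent\textbf{Example 1.} For arbitrary couplings, the simple solitons of order two are
\[
v=\frac{ce^{\theta_1}+Rc\,e^{\theta_2}}{1+e^{\theta_1+\theta_2}},\qquad \la c,c\ra=0,\quad \la c,Rc\ra=(k_1+k_2)^2 .
\]

\noindent\textbf{Example 2.} Let $\mu$ be real, $\kappa_1=\kappa_2=1$, and $c_{ij}=1$ for all $i\ne j$. In the basis
\[
\tfrac1{\sqrt{12}}(1,1,1,1),\quad \tfrac12(1,-1,1,-1),\quad \tfrac12(1,1,-1,-1),\quad \tfrac12(1,-1,-1,1)
\]
we have $G=\diag(1,-1,-1,-1)$ and $R=\diag(1,1,-1,-1)$. Take $K=\diag(4,3,2,1)$, so that $D=\diag(35,-70,45,-10)$, and
\[
C=\sqrt{10}\begin{pmatrix}\frac{15}2&9&\frac92&3\\-\frac{11}2&-8&\frac32&0\\-5&1&3&3\\1&4&3&0\end{pmatrix},\qquad
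B=\begin{pmatrix}0&35&45&25\\-35&0&75&30\\-45&-75&0&15\\-25&-30&-15&0\end{pmatrix}.
\]
These matrices satisfy (\ref{con}) and (\ref{main}). With $X_j=e^{\theta_j}$ and $X=X_1X_2X_3X_4$, the soliton is
\[
v=\frac{\sum_{j=1}^4\big(c_jX_j+Rc_j\,X/X_j\big)}{1+5(X_1X_2+X_3X_4)+15(X_1+X_2)(X_3+X_4)+X}.
\]
It is real and nonsingular, and it decays as $x\to\pm\infty$. Since $C$ is invertible, Lemma \ref{wave}(ii) shows that $v_1$, $v_2$, $v_1(-t,-x)$ and $v_2(-t,-x)$ are linearly independent. So this solution is not a linear image of a solution with fewer components.

\section{Concluding Remarks}

We found a necessary and sufficient condition for a soliton of the coupled HI-mKdV system to satisfy the ST reduction, and we solved it for every $N$, every coupling matrix and every order. We obtained a criterion and a normal form for the decaying solitons of the complex reductions. The main tools were the uniqueness of the minimal datum and the fact that the space-time reflection acts on it as $J\mapsto J^{-1}$.

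Two questions are not settled here. For the complex reductions we did not classify nondecaying solitons, such as the periodic Type 1 waves of \cite{Pek}. In Theorem \ref{real}(ii), the other sign choices give zeros of $f$ when the $\theta_j$ vary independently, but we did not decide when these zeros meet the $(t,x)$ plane. Note also that a nonsingular soliton need not be bounded in time. In Example 1 with $k_1>k_2>0$ and real $\mu$, the solution is unbounded on the line $\theta_1+\theta_2=0$.

\section{Appendix}

Here we show that (\ref{sol}) gives all reflectionless potentials, understood in the sense of Bargmann \cite{Ba}. Let $v(x)$ be smooth and integrable on $\mathbb R$. We call it \emph{reflectionless} if (\ref{lax}) has a solution with two properties:
\begin{enumerate}
\item[1)] $e^{-\lambda x}(p,p',\Xi)\to(1,\lambda,0)$ as $x\to-\infty$;
\item[2)] $h(\lambda)e^{-\lambda x}(p,\Xi)$ is a polynomial in $\lambda$ with coefficients smooth in $x$, for some monic polynomial $h$ with all zeros in the open left half-plane.
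\end{enumerate}
By Lemma \ref{wave}, the initial value of a decaying soliton has such a solution.

\begin{prop}
Every nonzero reflectionless potential is the value at $t=0$ of a unique decaying soliton.
\end{prop}

\begin{proof}
Uniqueness follows from Proposition \ref{uniq}(i) and (iii). For existence choose a cyclic pair $(K,b)$ with $\det(\lambda+K)=h$, and form $\phi$, $A$ and $\zeta$ at $t=0$.

\emph{Step 1: construction of $S$ and $\hat C$.} At $\lambda=0$, Gronwall's inequality gives $(p,\Xi)=(1,0)$. By (\ref{lead}) and 1), $e^{-\lambda x}(p,\Xi)\to(1,2v)$ as $\lambda\to\infty$.

Consider the functions $e^{\lambda x}q/h$ with $q$ a polynomial of degree at most $n=\deg h$. Let $\Sigma$ assign to such a function the sum of the values of $q/h$ at $0$ and $\infty$. The components of $\zeta$ form a basis of $\ker\Sigma$, and $\Sigma(p)=2$. Since $\Sigma(vp-\Xi)=0$, there is a matrix $\hat C(x)$ with
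\[
vp-\Xi=\hat C\zeta,\qquad v=\hat C\phi .
\]
The second formula is the first at $\lambda=0$.

Next put
\[
\Omega=\frac{2Q(\lambda,\nu)}{\nu^2-\lambda^2},\qquad \Omega_0=\frac{\lambda-\nu}{\lambda+\nu}e^{(\lambda+\nu)x}.
\]
By (\ref{Q}) and 1), $Q(\lambda,\lambda)=0$ and $Q(\lambda,-\lambda)=-2\lambda^2$. So $\Omega-\Omega_0$ has no poles on $\nu=\pm\lambda$. At $\nu=0$ we have $\Omega=p_\lambda$. The relation $\Omega'=p_\lambda'p_\nu-p_\lambda p_\nu'$ shows that $e^{-\nu x}\Omega\to-p_\lambda$ as $\nu\to\infty$. Thus $\Omega-\Omega_0$ lies in $\ker\Sigma$ as a function of $\nu$, and it is antisymmetric in $\lambda,\nu$. Hence there is a skew-symmetric $S(x)$ with
\begin{equation}\label{Om}
\Omega=\Omega_0+\zeta_\nu^TS\zeta_\lambda,\qquad p=e^{\lambda x}+\phi^TS\zeta .
\end{equation}

\emph{Step 2: differential equations.} Put $d=p'-\lambda e^{\lambda x}-\phi_1^TS\zeta$. Differentiating the first formula of (\ref{Om}) gives
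\[
\zeta_\nu^T(S'-SA'S)\zeta_\lambda=d_\lambda p_\nu-p_\lambda d_\nu .
\]
Applying $\Sigma$ in $\nu$, we get $d=sp$ with $s=\Sigma(d)/2$. Therefore $S'=SA'S$. Similarly, $(vp-\Xi)'=v'p-vp'$ gives
\[
(\hat C'-\hat CA'S)\zeta=(v'-sv-\hat C\phi_1)p .
\]
Applying $\Sigma$ shows that both sides vanish. Thus $S$, $\hat C$ and $W=I+AS$ all solve the linear equation $X'=XA'S$.

\emph{Step 3: the matrices $B$ and $C$.} Suppose that $\eta^TW=0$ at one point, hence everywhere. By (\ref{Lam}), $\Lambda_\eta(p)=\eta^TW\phi\equiv0$. But $\Lambda_\eta(p)$ is a linear combination of the functions $\partial_\lambda^jp|_{\lambda=k}$ with $k\in\sigma(K)$. These equal $x^je^{kx}(1+o(1))$ as $x\to-\infty$, so they are linearly independent. Hence $\eta=0$ and $W$ is invertible.

It follows that $S=BW$ and $\hat C=CW$ with constant $B$ and $C$. Then $W=(I-AB)^{-1}$ and $v$ is given by (\ref{sol}). As $x\to-\infty$ we have $S\to B$ and $\hat C\to C$. In particular $B$ is skew-symmetric.

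\emph{Step 4: the relation (\ref{con}).} For a polynomial $q$, let $y_q$ be the sum of the residues of $q\zeta$ at the zeros of $h$. These vectors are independent of $x$ and fill $\mathbb C^n$, and $y_{\lambda^2q}=Zy_q$. The corresponding sums for $p$ and $\Xi$ are $\phi^TSy_q$ and $(v\phi^TS-\hat C)y_q$. As $x\to-\infty$, the first tends to zero together with its derivative, and the second tends to $-Cy_q$.

Multiply $(\nu^2-\lambda^2)\Omega=2Q$ by $q_1(\lambda)q_2(\nu)$, take these residues in both variables, and let $x\to-\infty$. We obtain
\[
y_{q_2}^T(Z^TB-BZ)y_{q_1}=\la Cy_{q_2},Cy_{q_1}\ra ,
\]
which is (\ref{con}).
\end{proof}

\end{document}
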